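\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Vc}{\mathcal Vec^d_{r,g,n}}
\newcommand{\Vr}{\mathcal V^d_{r,g,n}}
\newcommand{\Us}{U^d_{r,g,n}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
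\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{Rationality, ramification and index for the universal moduli space of vector bundles over smooth curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the universal moduli space of vector bundles on marked complex curves of genus $3\leq g\leq 6$ is rational in a range which includes infinitely many non-coprime ranks and degrees, and all rank two bundles on one-pointed curves. For every genus at least four, and any rank, degree and number of markings, we show that its smooth projective models have trivial Brauer group. We also compute the index of every Brauer class on its smooth locus. The index is not always equal to the period.
\end{abstract}

\tableofcontents

\section*{Introduction}
The birational geometry of a moduli space of vector bundles is closely tied to the Brauer class which obstructs a universal family. Fix a smooth complex curve of genus at least two, a rank $r$ and a degree $d$, and set $h=\gcd(r,d)$. The obstruction has order $h$ \cite{BBGN}. By keeping track of it, King and Schofield \cite{KS} reduced the birational type of the moduli space to the case of rank $h$ and degree zero. They deduced that the space with fixed determinant is rational when $h=1$. When $h>1$ their method does not decide rationality. Neither does the Brauer group, which vanishes on a desingularization by a theorem of Biswas, Hogadi and Holla \cite{BHH}.

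Fringuelli and Pirisi \cite{FP} computed the Brauer group when the curve varies in moduli. Here we study the birational questions raised by their computation. We use their notation.
\begin{enumerate}[(1)]
\item The variety $\Us$ is the smooth locus of the universal moduli space of semistable bundles over $M_{g,n}$. Its points are the objects $(C,x_1,\ldots,x_n,E)$, with $E$ stable of rank $r$ and degree $d$, whose only automorphisms are the scalars.
\end{enumerate}

\begin{theoremalpha}\label{A}
Let $r\geq 2$, $n\geq 1$ and $3\leq g\leq 6$. Set $N_3=14$, $N_4=15$, $N_5=12$ and $N_6=15$. If
$$g\cdot\gcd(r,d)+n\leq N_g,$$
then $\Us$ is rational.
\end{theoremalpha}

For $n=1$ or $2$, this covers all ranks and degrees with $h\leq 4$ in genus three, $h\leq 3$ in genus four, and $h\leq 2$ in genus five and six. In particular it covers rank two and every degree. Earlier results in this direction are Verra's unirationality of the universal Picard varieties in low genus \cite{Ver}, and the rationality of $M_{g,n}$ for small $g$ and $n$ \cite{CF,BCF}.

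One might hope to use the Brauer group to disprove rationality outside this range. The next result shows that this is impossible. It involves two more objects.
\begin{enumerate}[(1)]\setcounter{enumi}{1}
\item The stack $\Vc$ of all vector bundles of rank $r$ and degree $d$ on smooth $n$-marked curves of genus $g$, and its $\Gm$-rigidification $\Vr$. Both are smooth and irreducible, and $\Us$ is a dense open substack of $\Vr$.
\item The class $\nu\in H^2(\Vr,\Gm)$ of the gerbe $\Vc\to\Vr$. Set $\chi=d+r(1-g)$. By \cite{FP}, for $g\geq 3$ the order of $\nu$ on $\Us$ is
$$
N=\begin{cases}\gcd(\chi,\ r(d+1-g),\ r(2g-2)),&\text{if }n=0,\\ h,&\text{if }n>0,\end{cases}
$$
and for $g\geq 4$ the class $\nu$ generates $\Br(\Us)$.
\end{enumerate}

\begin{theoremalpha}\label{B}
Let $r\geq 1$, $g\geq 4$ and $n\geq 0$. Every nonzero class in $\Br(\Us)$ is ramified. Hence every smooth projective variety birational to $\Us$ has trivial Brauer group.
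\end{theoremalpha}

The order, or \emph{period}, of $\nu$ decides whether a universal family exists. The least degree of a generically finite cover which carries one is the \emph{index} of $\nu$ over the function field. We write $v_2$ for the $2$-adic valuation, with $v_2(0)=\infty$.

\begin{theoremalpha}\label{C}
Let $r\geq 1$, $g\geq 3$ and $n\geq 0$. Over the function field of $\Us$ the following hold.
\begin{enumerate}[(i)]
\item The index of $\nu$ is $\gcd(\chi,\ r(2g-2))$ if $n=0$, and $h$ if $n>0$.
\item Let $w\in\ZZ$. If $n=0$, $r$ is even, $w$ is odd and $v_2(\chi)>v_2(r(g-1))$, then $\ind(w\nu)=2\per(w\nu)$. In all other cases $\ind(w\nu)=\per(w\nu)$.
\end{enumerate}
\end{theoremalpha}

For example, for bundles of rank two and degree $2g-2$ on unmarked curves, the period is $2g-2$ and the index is $4g-4$. No such gap occurs over a fixed curve \cite{Hof}. In rank one the period goes back to \cite{MR,MV}, and the index in degree zero was studied by Ma \cite{Ma}. As a complement, Proposition \ref{multi} determines the greatest common divisor of the degrees of the rational multisections of $U^d_{r,g,0}\to M_g$.

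These results fall short of the central problem of the subject. They do not decide the rationality of the non-coprime moduli spaces on a \emph{fixed} curve: the proof of Theorem \ref{A} uses the motion of the curve in an essential way. We also leave open the rationality of $\Us$ for $n=0$.

The proof of Theorem \ref{A} starts from Tyurin's description \cite{Tyu} of a general bundle by a divisor and a configuration of points in a projective space. Bolognesi and Brivio \cite{BB} fibre the moduli space over the divisor. We fibre it over the configuration instead. The base is then controlled by the invariants of generic matrices, and the generic fibre is a twisted form of $M_{g,n+hg}$. Such forms were studied by Florence, Hoffmann and Reichstein \cite{FHR}, who proved that many of them are stably rational. We need them to be rational, and one untwisted marking makes this possible.

Section \ref{prel} collects the facts on Brauer classes that we use. Theorems \ref{B} and \ref{C} are proved in Section \ref{class}, and Theorem \ref{A} in Section \ref{bir}. Section \ref{aux} contains the auxiliary results on twisted forms.

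\medskip\noindent
\textbf{Notation.} All fields, schemes and stacks are over $\CC$, and valuations are trivial on $\CC$. We always assume $g\geq 3$. The symbol $\sim$ denotes birational equivalence, and a quotient $X/G$ means any model of the field of invariant rational functions. Weil restriction is written $R_{L/F}$.

\section{Preliminaries about Brauer classes on an Artin stack.}\label{prel}

\subsection{Index, ramification and specialization.}
Let $\alpha$ be the class of a $\Gm$-gerbe over a field. Vector bundles of weight $w$ on the gerbe are equivalent to finite dimensional vector spaces over a division algebra of class $\pm w\alpha$. So they are all direct sums of copies of one bundle, whose rank is $\ind(w\alpha)$; see \cite{Hof}.

If $\ind(\alpha)=\per(\alpha)$, the same equality holds for all multiples of $\alpha$. Indeed, we may assume that $\alpha$ has index $p^k$ with $p$ prime and $k\geq 1$. Multiplication by an integer prime to $p$ changes neither invariant. A $p$-th exterior power shows that $\ind(p\alpha)$ divides $\binom{p^k}{p}$, hence $p^{k-1}$.

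A Brauer class over a field is \emph{unramified} if its residue vanishes at every discrete valuation. For the function field of a smooth projective variety $X$, the unramified classes form $\Br(X)$. We refer to \cite{GS} for residues and cyclic algebras.

\begin{lem}\label{spec}
Let $\mathcal X$ be a smooth irreducible Artin stack containing a variety $U$ as a dense open substack. Let $\alpha\in H^2(\mathcal X,\Gm)$, and let $x:\Spec K\to\mathcal X$ be a point with values in a field.
\begin{enumerate}[(i)]
\item The index of $x^*\alpha$ divides the index of $\alpha$ over $\CC(U)$.
\item If $\alpha$ is unramified over $\CC(U)$, then $x^*\alpha$ is unramified.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Th\'eor\`eme 6.3]{LMB}, the point $x$ lifts along a smooth morphism $W\to\mathcal X$, with $W$ a smooth connected affine variety. As $\CC(W)$ contains $\CC(U)$, we may replace $\mathcal X$ by $W$.

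A regular system of parameters at the image of $x$ reduces (i) to the case of a discrete valuation ring, where it is standard. In (ii), the class extends to a smooth projective compactification $\overline W$. By properness, $x$ extends to a point of $\overline W$ with values in any given discrete valuation ring of $K$.
\end{proof}

\subsection{Two constructions of points of $\Vr$.}\label{points}
Lemma \ref{spec} lets us test $\nu$ on bundles which need not be stable. We will use two kinds of points.
\begin{enumerate}[(a)]
\item Let $r=mr'$ and $d=md'$. Tensoring with an $m$-dimensional vector space induces a morphism $\mathcal V^{d'}_{r',g,n}\times B\PGL_m\to\Vr$. Thus a $K$-point of the first factor with obstruction class $\nu'$, together with a central simple $K$-algebra $B$ of degree $m$, gives a $K$-point of $\Vr$. The value of $\nu$ there is $\nu'\pm[B]$.
\item Let $K'/K$ be a cyclic extension of degree $q$ with generator $\sigma$, let $C$ be a curve over $K$, and let $E$ be a bundle on $C_{K'}$. Suppose that we have an isomorphism $\sigma_*E\to E$ whose $q$-fold composite is a scalar $c\in K^*$. This is a descent datum up to scalars, so it gives a $K$-point of $\mathcal V^d_{r,g,0}$. The value of $\nu$ there is, up to sign, the class of the cyclic algebra $(K'/K,\sigma,c)$.
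\end{enumerate}

\section{The Brauer class of the gerbe $\Vc\to\Vr$.}\label{class}

\subsection{Ramification.}
In the unmarked case we detect ramification on stable curves whose components are permuted cyclically by the Galois group.

\begin{prop}\label{ram}
Let $n=0$, and let $q>1$ be a prime power dividing $N$. There are a discretely valued field $K$ and a $K$-point of $\mathcal V^d_{r,g,0}$ at which the residue of $\nu$ has order $q$.
\end{prop}

\begin{proof}
Since $r(d+1-g)=r\chi+r(r-1)(g-1)$, we have
\begin{equation}\label{period}
N=\begin{cases}\gcd(\chi,\ r(2g-2)),&\text{if $r$ is odd},\\ \gcd(\chi,\ r(g-1)),&\text{if $r$ is even}.\end{cases}
\end{equation}
So $q$ divides $\chi$, and one of the following cases occurs.
\begin{enumerate}[(I)]
\item $q$ divides $r(g-1)$. We set $a=\gcd(q,r)$ and $\gamma=a(g-1)/q$. Then $\gamma$ is a positive integer.
\item $q$ is a power of $2$ which divides $2g-2$ but not $g-1$. We set $a=1$, and define $\gamma\geq 0$ by $2g-2=q(2\gamma+1)$.
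\end{enumerate}
Put $\tilde g=a(g-1)+1$ and $G=\ZZ/q\ZZ$.

\emph{Step 1: the curve.} Take copies $\Gamma_1,\ldots,\Gamma_q$, indexed modulo $q$, of a smooth curve of genus $\gamma$ with three distinct points $p,p',p''$. Glue $p\in\Gamma_i$ to $p'\in\Gamma_{i+1}$. In case (II), also glue $p''\in\Gamma_i$ to $p''\in\Gamma_{i+q/2}$. We get a stable curve of genus $\tilde g$, on which a generator $\sigma$ of $G$ acts by sending $\Gamma_i$ to $\Gamma_{i+1}$.

In case (I) the action is free. In case (II) the only points with nontrivial stabilizer are the additional nodes. The stabilizer is an involution exchanging the two branches, so it fixes the smoothing parameter of the node. Thus in both cases the smoothing parameters span a permutation representation of $G$. After linearizing the action on the universal deformation space, we can therefore choose a $G$-fixed arc on which all of them vanish to order one. This gives a $G$-equivariant smoothing $\mathcal C\to\Spec\CC[[t]]$ with regular total space. It has a section by Hensel's lemma.

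\emph{Step 2: the line bundle.} Consider the multidegree
$$
m_i=\gamma-1+\#\{\text{nodes joining $\Gamma_i$ to some $\Gamma_j$ with }j<i\},\qquad 1\leq i\leq q.
$$
Its total degree is $\tilde g-1$. Let $P$ be the scheme of line bundles of this multidegree on the fibres of $\mathcal C$. It is smooth over $\CC[[t]]$, with irreducible fibres.

If $L$ has multidegree $m$, the multidegree of $\sigma_*L$ is given by the same formula for the ordering $2<\cdots<q<1$. This differs from $m$ by the multidegree of $\oo(-\Gamma_1)$. Hence
$$\tau:L\longmapsto(\sigma_*L)(\Gamma_1)$$
is an automorphism of $P$. We have $\tau^q=1$, because $\sum\Gamma_i$ is the divisor of $t$.

Let $\sigma$ act on $P\times\Gm$ by $\tau$ on the first factor and by a primitive $q$-th root of unity on the second. Let $R'$ be the local ring at the generic point of the special fibre. Let $K'$ be its fraction field, and $K=(K')^G$. Since $G$ acts faithfully on the residue field of $R'$, the extension $K'/K$ is unramified, with cyclic residue extension of degree $q$.

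Now let $G$ act diagonally on $\mathcal C_{R'}$, and let $L$ be the universal line bundle on it. By the definition of $\tau$, there is an isomorphism
$$\sigma_*L\cong L(-\Gamma_1)\subset L.$$
Its $q$-fold composite has image $L(-\sum\Gamma_i)=tL$. So it is multiplication by an element $c\in K^*$ of valuation one.

\emph{Step 3: the vector bundle.} The diagonal action descends $\mathcal C_{K'}$ to a smooth curve $\tilde C$ over $K$. The orbit of a section is a divisor $\Delta$ of degree $q$ on $\tilde C$. The subgroup of $G$ of order $a$, acting on $\mathcal C$ alone, acts freely and commutes with the diagonal action. It defines an \'etale cover $\pi:\tilde C\to C$ of degree $a$, where $C$ has genus $g$. On $C_{K'}$ set
$$
E=\pi_*\Big(L^{\oplus(r/a-1)}\oplus L\big((\chi/q)\Delta\big)\Big).
$$
As $L$ has Euler characteristic zero, $E$ has rank $r$ and Euler characteristic $\chi$, hence degree $d$. By \ref{points}(b), it defines a $K$-point at which $\nu=\pm(K'/K,\sigma,c)$. The residue of this class is a character defining the residue extension of $K'/K$, so it has order $q$.
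\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \cite{FP}, every class is of the form $w\nu$. Suppose that $w\nu$ is unramified. If $n=0$, Proposition \ref{ram} and Lemma \ref{spec}(ii) show that every prime power dividing $N$ divides $w$. So $w\nu=0$.

If $n>0$, apply \ref{points}(a) with $m=h$ to a complex point of $\mathcal V^{d/h}_{r/h,g,n}$ and to the symbol algebra $(x,y)_h$ over $\CC(x,y)$. The residue of this algebra along $y=0$ has order $h$. So $h$ divides $w$, and again $w\nu=0$.
\end{proof}

\subsection{The index.}

\begin{proof}[Proof of Theorem \ref{C}]
We work on the gerbe over the generic point of $\Us$. For $k$ large, $H^0(C,E\otimes\omega_C^k)$ is a bundle of weight one and rank $\chi+kr(2g-2)$. If $n>0$, the fibre $E_{x_1}$ has weight one and rank $r$. In that case the index divides $\gcd(\chi,r)=h=N$, and both statements follow.

Let $n=0$ and $I=\gcd(\chi,r(2g-2))$. Then
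$$N\mid\ind(\nu)\mid I.$$
By \eqref{period}, we have $N=I$ unless $r$ is even and $v_2(\chi)>v_2(r(g-1))$. So we may assume that we are in this exceptional case, where $I=2N$.

Write $r=2^sr'$ with $r'$ odd. Then $2^s$ divides $\chi$ and $d$, and we set $d'=d/2^s$. Let $\nu'$ be the obstruction class over the function field $F$ of $U^{d'}_{r',g,0}$. By the case of odd rank,
$$v_2(\ind\nu')=v_2\big(\gcd(\chi/2^s,\ r'(2g-2))\big)=v_2(2g-2).$$
Let $B$ be the symbol algebra $(x,y)_{2^s}$ over $F(x)((y))$. Witt's index formula for complete discretely valued fields gives
$$
\ind(\nu'\pm[B])=2^s\cdot\ind\big(\nu'_{F(x^{1/2^s})}\big)=2^s\ind(\nu'),
$$
since $F(x^{1/2^s})$ is purely transcendental over $F$. By \ref{points}(a) and Lemma \ref{spec}(i), this number divides $\ind(\nu)$. Its $2$-adic valuation is $v_2(I)$, which proves (i).

It remains to prove (ii) in the exceptional case. The odd part of $\nu$ has equal period and index, and multiplication by an odd $w$ preserves both invariants of the $2$-part. This settles odd $w$.

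For $k$ large, $H^0(C,\bigwedge^2E\otimes\omega_C^k)$ has weight two and rank
$$
(r-1)\Big(\chi+\frac{r(g-1)}{2}+kr(g-1)\Big).
$$
The $2$-adic valuation of this number is $v_2(r(g-1))-1=v_2(\per(2\nu))$. So $2\nu$ has equal period and index, and so do its multiples.
\end{proof}

\subsection{Multisections.}
The index of a variety over a field is the greatest common divisor of the degrees of its closed points. The following is a version of the strong Franchetta theorem for zero-cycles, in any rank.

\begin{prop}\label{multi}
The generic fibre of $U^d_{r,g,0}\to M_g$ has index $(2g-2)/\gcd(d,2g-2)$.
\end{prop}

\begin{proof}
Let $C$ be the generic curve. Take a closed point of degree $e$ of the fibre, and add up the conjugates of its determinant. We get a rational point of $\Pic^{ed}_C$. By the strong Franchetta theorem \cite{Mes} it is a power of $\omega_C$, so $2g-2$ divides $ed$.

Conversely, the fibre has a point over any field over which $C$ has a divisor of degree $d$. Indeed, after twisting by a high power of $\omega_C$, a stable bundle is an extension of its determinant by $\oo^{r-1}$. So the stable bundles form a nonempty open subset of the vector space of such extensions.

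Let $p$ be a prime, and let $b$ be the $p$-part of $\gcd(d,2g-2)$. Choose a reduced canonical divisor on $C$. Its subdivisors of degree $b$ form a finite \'etale scheme of degree
$$\binom{2g-2}{b}=\frac{2g-2}{b}\binom{2g-3}{b-1}.$$
Since $b$ divides $d$, the fibre has a point over each residue field of this scheme. So its index divides this number. The last binomial coefficient is prime to $p$ by Lucas's theorem, which gives the required bound at $p$.
\end{proof}

\section{The birational type of $\Us$.}\label{bir}
In this section $n\geq 1$ and $\ell=hg$.

\subsection{Reduction steps.}
We use the theorem of King and Schofield \cite{KS} in the form given by Hoffmann \cite{Hof}. For a curve of genus $g\geq 2$ with a rational point over an infinite field, the moduli space of stable bundles of rank $r$ and degree $d$ is birational to the product of an affine space and the moduli space of rank $h$ and degree zero. We apply it to the generic marked curve and twist by $\oo(gx_1)$. This gives
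\begin{equation}\label{ks}
\Us\sim U^{\ell}_{h,g,n}\times\Af^{(r^2-h^2)(g-1)}.
\end{equation}
When $r$ divides $d$, only the twist is needed.

The next lemma is the description by Tyurin parameters. The symmetric group $S_\ell$ permutes the last $\ell$ markings and the factors of the products. The group $\PGL_h$ acts on the space $\Mat_h^g$ of $g$-tuples of matrices by conjugation.

\begin{lem}\label{tyurin}
There are birational equivalences
\begin{enumerate}[(i)]
\item $U^\ell_{h,g,n}\sim\big(M_{g,n+\ell}\times(\PP^{h-1})^\ell\big)/(S_\ell\times\PGL_h)$,
\item $\Mat_h^g/\PGL_h\sim\big(\Af^\ell\times(\PP^{h-1})^\ell\big)/(S_\ell\times\PGL_h)$.
\end{enumerate}
\end{lem}

\begin{proof}
On a smooth curve, consider the inclusions $\oo^h\to E$ into a bundle of rank $h$ whose determinant vanishes on a reduced divisor $D$ of degree $\ell$. Such an inclusion determines a line in $\CC^h$ at each point of $D$, namely the kernel of the map on fibres. Conversely, $D$ and the lines can be chosen arbitrarily. The bundle $E$ is then the subsheaf of $\oo(D)^h$ whose polar parts lie in the given lines. The group $\PGL_h$ acts on these data by changing the basis of $\oo^h$.

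(i) Consider the following conditions on a bundle $E$ of rank $h$ and degree $hg$ in genus $g$: one has $h^1(E)=0$, so that $h^0(E)=h$, and the determinant of $H^0(E)\otimes\oo\to E$ vanishes on a reduced divisor. They are open conditions, and they hold for a direct sum of $h$ general line bundles of degree $g$. By irreducibility of the moduli stack, they hold for a general $E$. Thus a general $E$ carries exactly one $\PGL_h$-orbit of inclusions as above. The space of all inclusions is irreducible, so (i) follows.

(ii) Apply the same description to $\PP^1$. The general bundle of rank $h$ and degree $hg$ is $\oo(g)^h$. Up to a unique automorphism of this bundle, a general map $\oo^h\to\oo(g)^h$ is a monic matrix polynomial $t^g+a_1t^{g-1}+\cdots+a_g$. A change of basis of $\oo^h$ conjugates the matrices $a_i$.
\end{proof}

\subsection{Projection to the space of configurations.}
An \'etale algebra $L$ of degree $\ell$ over a field $F$ is the same as an $S_\ell$-torsor. We write $M_{g,n+L}$ for the corresponding twist of $M_{g,n+\ell}$. It parametrizes $n$-marked curves with an embedding of $\Spec L$ away from the markings. We will use Proposition \ref{twist} below on the rationality of these varieties.

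\begin{proof}[Proof of Theorem \ref{A}]
Suppose first that $h\geq 2$. The action of $S_\ell\times\PGL_h$ on $(\PP^{h-1})^\ell$ is generically free. Indeed, $\PGL_h$ acts generically freely. If $S_\ell$ did not act faithfully on the quotient, the kernel would contain the alternating group, as $\ell\geq 6$. But a $3$-cycle fixes $\ell-3\geq h+1$ general points, so it is not induced by a projective transformation.

Let $Z$ be the quotient by $S_\ell\times\PGL_h$, and let $F=\CC(Z)$. The cover $(\PP^{h-1})^\ell/\PGL_h\to Z$ defines an \'etale $F$-algebra $L$ of degree $\ell$. Both varieties of Lemma \ref{tyurin} project to $Z$. The generic fibres are $M_{g,n+L}$ and $R_{L/F}\Af^1=\Af^\ell_F$ respectively.

Since $\ell\geq 2g$ and $n+\ell\leq N_g$, the variety $M_{g,n+L}$ is rational over $F$ by Proposition \ref{twist}. Therefore
$$
U^\ell_{h,g,n}\sim Z\times\Af^{3g-3+n+\ell}\sim(\Mat_h^g/\PGL_h)\times\Af^{3g-3+n}.
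$$
The hypothesis forces $h\leq 4$. The variety $\Mat_h^g/\PGL_h$ is rational for $h=2$ by Procesi \cite{Pro}, and for $h=3,4$ by Formanek \cite{For3,For4}. We conclude by \eqref{ks}.

Now suppose that $h=1$. Since $r\geq 2$, the affine factor in \eqref{ks} has dimension at least $3g-3\geq 2g-1$. So it is enough to show that
$$
(M_{g,n+g}/S_g)\times\Af^{g}\times\Af^{g-1}
$$
is rational. As $S_g$ acts faithfully on $M_{g,n+g}$, the product of the first two factors is birational to $(M_{g,n+g}\times\Af^g)/S_g$, by the no-name lemma. This variety projects to the rational variety $\Af^g/S_g$, with generic fibre of the form $M_{g,n+L}$. Proposition \ref{twist} finishes the proof.
\end{proof}

\section{Some results on twisted forms of $M_{g,n}$.}\label{aux}
We fix a field $F$. Rationality is understood over $F$.

\subsection{Configurations with a rational point.}
For $s=1$, the next lemma is a case of the results of Florence and Reichstein \cite{FR} on forms of $\overline M_{0,n}$.

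\begin{lem}\label{conf}
Let $s\geq 1$, and let $L$ be an \'etale $F$-algebra of degree $m>s$. Set
$$Q=(\PP^s\times R_{L/F}\PP^s)/\PGL_{s+1}.$$
Then $Q\times\Af^s$ is rational. If $m\geq 2s$, then $Q$ is rational.
\end{lem}

\begin{proof}
Restriction of linear forms identifies a general configuration, up to projective transformations, with an $(s+1)$-dimensional subspace $W\subset F\oplus L$, up to the action of the torus $T=R_{L/F}\Gm$ on $L$. A general $W$ is determined by $W_0=W\cap L$ and by the class $v\in L/W_0$ for which $(1,v)\in W$. Let $\mathcal W$ and $\mathcal Q$ be the tautological subbundle and quotient bundle on $\Gr(s,L)$. Using the same letters for their total spaces, we have $Q\sim\mathcal Q/T$.

The torus $T/\Gm$ acts generically freely on $\Gr(s,L)$, and the scalars act with weight one on both bundles. Generically, then, $\mathcal W$ and $\mathcal Q$ are bundles of weight one on the same $\Gm$-gerbe, and $T$ acts generically freely on their total spaces. Moreover $\mathcal W/T$ is rational. Indeed, a general vector of $L$ is moved to $1$ by a unique element of $T$, so $\mathcal W/T\sim\Gr(s-1,L/F)$.

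Applying the no-name lemma to the two projections of $\mathcal Q\oplus\mathcal W$ gives
$$
Q\times\Af^s\sim(\mathcal Q\oplus\mathcal W)/T\sim(\mathcal W/T)\times\Af^{m-s}.
$$
This proves the first claim. If $m\geq 2s$, the rank of $\mathcal Q$ is at least that of $\mathcal W$. So $\mathcal W$ is a direct summand of $\mathcal Q$ on the generic gerbe, and $Q\sim(\mathcal W/T)\times\Af^{m-2s}$.
\end{proof}

\subsection{Curves through a configuration.}

\begin{prop}\label{twist}
Let $3\leq g\leq 6$ and $n\geq 1$. Let $L$ be an \'etale $F$-algebra of degree $\ell\geq g$, with $n+\ell\leq N_g$. Then $M_{g,n+L}\times\Af^{g-1}$ is rational. If $\ell\geq 2g$, then $M_{g,n+L}$ is rational.
\end{prop}

\begin{proof}
A general curve $C$ of genus $g$ embeds in the variety $S$ of the following table, uniquely up to $\Aut(S)$. The sections of the line bundle $H$ which vanish on $C$ form a space of dimension $c$, and they cut out $C$. For $g\leq 5$ this is the canonical model; for $g=6$ see \cite{SB}.
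$$
\begin{array}{c|c|c|c|c}
g&S&H&h^0(H)&c\\ \hline
3&\PP^2&\oo(4)&15&1\\
4&\PP^1\times\PP^1&\oo(3,3)&16&1\\
5&\PP^4&\oo(2)&15&3\\
6&\text{quintic del Pezzo surface}&\omega_S^{-2}&16&1
\end{array}
$$
In each case $N_g=h^0(H)-c$. This is the dimension of the image of $H^0(S,H)$ in $H^0(C,H)$. Hence $n+\ell$ general points of $C$ impose independent conditions on $H^0(S,H)$.

It follows that the irreducible variety of curves in $S$ with $n+\ell$ points is birational to a Grassmann bundle over $S^{n+\ell}$. Its fibre consists of the $c$-dimensional spaces of sections vanishing at the given points. Since $n+\ell\geq g+1$, the group $\Aut(S)$ acts generically freely on $S^{n+\ell}$. After twisting by $L$, we obtain a dominant rational map
$$
M_{g,n+L}\dashrightarrow Q_g:=(S^n\times R_{L/F}S)/\Aut(S).
$$
Over $F(Q_g)$ we have a form of $S$ with the rational point $x_1$. The class of $H$ is invariant under $\Aut(S)$, so it is represented by a line bundle on this form. The generic fibre of our map is therefore birational to the Grassmannian of a vector space, and it is rational. It remains to prove the proposition for $Q_g$ in place of $M_{g,n+L}$.

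If $g=3$ or $5$, we apply Lemma \ref{conf} with $s=g-1$ to the algebra $F^{n-1}\times L$.

If $g=4$, the group $\Aut(S)$ is generated by $\PGL_2\times\PGL_2$ and the exchange of the factors. So $Q_4\sim\Sym^2Q$, where $Q$ is the variety of Lemma \ref{conf} for $s=1$ and the algebra $F^{n-1}\times L$. The variety $Q$ is rational, and hence so is its symmetric square \cite{Mat}.

If $g=6$, then $\Aut(S)=S_5$. The point $x_1$ gives a map from $Q_6$ to $S/S_5$. The latter is the base change of a unirational complex surface, so it is rational. The generic fibre is a product of copies of a quintic del Pezzo surface and of a Weil restriction of it. Such a surface is rational over its ground field \cite{SD}, so $Q_6$ is rational.
\end{proof}

\begin{thebibliography}{BBGN07}

\bibitem[BB12]{BB} M.~Bolognesi and S.~Brivio. Coherent systems and modular subvarieties of $SU_C(r)$. \emph{Internat. J. Math.}, 23, 2012.

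\bibitem[BBGN07]{BBGN} V.~Balaji, I.~Biswas, O.~Gabber, and D.~S. Nagaraj. Brauer obstruction for a universal vector bundle. \emph{C. R. Math. Acad. Sci. Paris}, 345:265--268, 2007.

\bibitem[BCF09]{BCF} E.~Ballico, G.~Casnati, and C.~Fontanari. On the birational geometry of moduli spaces of pointed curves. \emph{Forum Math.}, 21, 2009.

\bibitem[BHH11]{BHH} I.~Biswas, A.~Hogadi, and Y.~I. Holla. The Brauer group of desingularization of moduli spaces of vector bundles over a curve. arXiv:1109.4886.

\bibitem[CF07]{CF} G.~Casnati and C.~Fontanari. On the rationality of moduli spaces of pointed curves. \emph{J. Lond. Math. Soc.}, 75, 2007.

\bibitem[FHR21]{FHR} M.~Florence, N.~Hoffmann, and Z.~Reichstein. On the rationality problem for forms of moduli spaces of stable marked curves of positive genus. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 22, 2021.

\bibitem[For79]{For3} E.~Formanek. The center of the ring of $3\times3$ generic matrices. \emph{Linear and Multilinear Algebra}, 7:203--212, 1979.

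\bibitem[For80]{For4} E.~Formanek. The center of the ring of $4\times4$ generic matrices. \emph{J. Algebra}, 62:304--319, 1980.

\bibitem[FP18]{FP} R.~Fringuelli and R.~Pirisi. The Brauer group of the universal moduli space of vector bundles over smooth curves. arXiv:1805.05369.

\bibitem[FR18]{FR} M.~Florence and Z.~Reichstein. The rationality problem for forms of $\overline M_{0,n}$. \emph{Bull. Lond. Math. Soc.}, 50, 2018.

\bibitem[GS17]{GS} P.~Gille and T.~Szamuely. \emph{Central simple algebras and Galois cohomology}. Cambridge University Press, second edition, 2017.

\bibitem[Hof07]{Hof} N.~Hoffmann. Rationality and Poincar\'e families for vector bundles with extra structure on a curve. \emph{Int. Math. Res. Not.}, Art. ID rnm010, 2007.

\bibitem[KS99]{KS} A.~King and A.~Schofield. Rationality of moduli of vector bundles on curves. \emph{Indag. Math.}, 10:519--535, 1999.

\bibitem[LMB00]{LMB} G.~Laumon and L.~Moret-Bailly. \emph{Champs alg\'ebriques}. Springer, 2000.

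\bibitem[Ma19]{Ma} Q.~Ma. Some properties of a Brauer class. Preprint, 2019.

\bibitem[Mat68]{Mat} A.~Mattuck. The field of multisymmetric functions. \emph{Proc. Amer. Math. Soc.}, 19:764--765, 1968.

\bibitem[Mes87]{Mes} N.~Mestrano. Conjecture de Franchetta forte. \emph{Invent. Math.}, 87:365--376, 1987.

\bibitem[MR85]{MR} N.~Mestrano and S.~Ramanan. Poincar\'e bundles for families of curves. \emph{J. Reine Angew. Math.}, 362:169--178, 1985.

\bibitem[MV14]{MV} M.~Melo and F.~Viviani. The Picard group of the compactified universal Jacobian. \emph{Doc. Math.}, 19:457--507, 2014.

\bibitem[Pro67]{Pro} C.~Procesi. Non-commutative affine rings. \emph{Atti Accad. Naz. Lincei Mem.}, 8:237--255, 1967.

\bibitem[SB89]{SB} N.~I. Shepherd-Barron. Invariant theory for $S_5$ and the rationality of $M_6$. \emph{Compositio Math.}, 70:13--25, 1989.

\bibitem[SD72]{SD} H.~P.~F. Swinnerton-Dyer. Rational points on del Pezzo surfaces of degree $5$. In \emph{Algebraic geometry, Oslo 1970}, pages 287--290. Wolters-Noordhoff, 1972.

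\bibitem[Tyu65]{Tyu} A.~N. Tyurin. The classification of vector bundles over an algebraic curve of arbitrary genus. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 29:657--688, 1965.

\bibitem[Ver05]{Ver} A.~Verra. The unirationality of the moduli spaces of curves of genus 14 or lower. \emph{Compos. Math.}, 141:1425--1444, 2005.

\end{thebibliography}
\end{document}
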